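\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\va}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\db}{\mathrm{db}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cC}{\mathfrak C}
\newcommand{\otC}{\otimes_{\mathfrak C}}
\newcommand{\comod}{\textup{\textsf{comod-}}}
\newcommand{\RBimod}{R\textup{\textsf{-Bimod}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coend}{Coend}

\begin{document}

\title[Duality for Hopf algebroids by matrix coefficients]
{Tannaka--Krein duality for Hopf algebroids\\ by matrix coefficients}
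\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Ph\`ung H\^o Hai's duality theorem
for Hopf algebroids. The equivalence of categories is read off from a
criterion for two matrix coefficients to be equal, and both antipodes come
from one identity for a dual pair of comodules.
\end{abstract}
\maketitle

\section*{Introduction}

A representation of a group gives rise to functions on the group, its matrix
coefficients. In the algebraic form of Tannaka--Krein duality, due to
Saavedra and Deligne \cite{saavedra,deligne}, one starts from a category
$\cC$ with a fiber functor $F$ and introduces these coefficients as formal
symbols. They span a coring $\Coend(F)$. A reconstruction theorem describes
the structure that this coring inherits from $\cC$, and a representation
theorem identifies $\cC$ with a category of comodules.

Ph\`ung H\^o Hai \cite[Thm.~2.2.6]{hai} carried this out for functors to the
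bimodules over an arbitrary algebra $R$. He showed that a locally finite
abelian rigid monoidal category with an exact faithful monoidal functor to
$R$-bimodules is the category of finitely generated comodules over a
semi-transitive Hopf algebroid, and that each such Hopf algebroid is
recovered from its comodules. Our purpose is to give a simpler proof.

In \cite{hai} the equivalence is quoted from the duality for corings of
Deligne and Brugui\`eres \cite{deligne,brug}. Deligne's argument rests on
Beck's comonadicity theorem, as does Sch\"appi's generalization
\cite{schappi}. Szlach\'anyi \cite{szl} obtains a representation theorem for
bialgebroids, valid also for non-abelian $\cC$, from a comonad and a category
of sheaves on $\cC$. Even in its shortest form this method requires one to
enlarge $\cC$, say to its ind-completion, to check that the extension of $F$
is comonadic, to identify the comonad, and to find $\cC$ again in the larger
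category. As for the antipodes, they are written down one at a time in
\cite{hai}, while Shimizu \cite{shimizu} derives them from a theorem on Hopf
monads.

The proof below stays inside $\cC$. Let $m$ be an element of a comodule $M$.
Its image under the coaction is a single matrix coefficient $[f,x]$, where
$x\in FX$ and $f:FX\to M$ is $R$-linear. The counit axiom says that $f(x)=m$.
Coassociativity says that $f$ becomes a comodule map once $X$ is replaced by
a suitable subobject. Thus all comodules are covered by objects of $\cC$, and
the equivalence follows in a few lines. We need no comonadicity or descent
theorem, no ind-objects or sheaves, and no flatness of the coring. For the
antipodes, we observe that the two Galois maps are assembled from maps
$\beta_M$ and $\gamma_M$ attached to single comodules, and that
$\beta_M^{-1}=\gamma_{M^*}$.

Several ingredients are borrowed. For scalar-valued coefficients, the
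criterion in Lemma \ref{crit} is known in the theory of periods, see Brown
\cite[\S2.4]{brown} and H\"ormann \cite{hormann}. We prove it with the
filtered colimit over the category of elements, a standard tool for flat
functors which is also used in \cite{szl,schappi}. Lemma \ref{dual} is a form
of the familiar argument that duals force a monoidal transformation, or a lax
half-braiding, to be invertible (cf.\ \cite{saavedra,blv,shimizu}). The step
we have not found elsewhere is Lemma \ref{cover}, where the criterion, with
values in an arbitrary module, is applied to the coassociativity axiom.

Section 1 contains the definitions and the facts on comodules that we need.
Section 2 proves the duality, first for corings and then for bialgebroids and
Hopf algebroids. Hai's theorem is Theorem \ref{main}. Only textbook facts on
modules and categories are assumed.

\section{Bialgebroids and their comodules}

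The notions in this section go back to
\cite{takeuchi,brug,schau98,schau00}, and our conventions agree with
\cite{hai}. Let $R$ be an algebra over a commutative ring $k$. All categories,
functors and bimodules are $k$-linear, and monoidal functors are strong. An
unmarked tensor product of modules is taken over $R$. Unless a side is named,
``module'', ``finitely generated'' (f.g.) and ``projective'' refer to the
right action of $R$.

\subsection{Corings and matrix coefficients}

An \emph{$R$-coring} is a bimodule $H$ with coassociative and counital
bimodule maps $\Delta:H\to H\ot H$ and $\va:H\to R$. The actions of $R$ on
$H$ are written $a\cdot h\cdot b$. A \emph{comodule} is a module $M$ with a
coassociative and counital linear map $\delta:M\to M\ot H$. We write
$\Delta(h)=h_1\ot h_2$ and $\delta(m)=m_0\ot m_1$, and call comodule maps
\emph{colinear}. Direct sums of comodules and cokernels of colinear maps are
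comodules. A \emph{subcomodule} is a submodule with a coaction for which the
inclusion is colinear. The category of f.g.\ comodules is denoted by
$\comod H$.

Let $f:M\to N$ be a linear map from a comodule to a module. Its
\emph{matrix coefficient} at $m\in M$ is
\[
[f,m]:=f(m_0)\ot m_1\in N\ot H.
\]
For $N=R$ this lies in $H$. If $u$ is colinear and $g$ is linear, then
\begin{equation}\label{nat}
[fu,m]=[f,u(m)],\qquad (g\ot\id)[f,m]=[gf,m].
\end{equation}
The comodule axioms give
\begin{equation}\label{coax}
\begin{aligned}
(\id\ot\va)[f,m]&=f(m),\\
(\id\ot\Delta)[f,m]&=[f,m_0]\ot m_1=[(f\ot\id)\delta,m].
\end{aligned}
\end{equation}

\begin{defn}
Let $k$ be a field. An abelian category is \emph{locally finite} if its
objects have finite length and its Hom-spaces have finite dimension. A coring
$H$ is \emph{semi-transitive} if
\begin{enumerate}
\item[(S1)] every comodule is projective;
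\item[(S2)] every comodule is a directed union of f.g.\ subcomodules;
\item[(S3)] $\comod H$ is locally finite.
\end{enumerate}
\end{defn}

Conditions (S1) and (S2) make sense for any $k$.

\begin{lem}\label{ker}
Assume \textup{(S1)}. The kernel $K$ of a colinear map $M\to N$ is a
subcomodule, and it is f.g.\ if $M$ is. Hence $\comod H$ is abelian and its
forgetful functor is exact.
\end{lem}

\begin{proof}
The cokernel is projective, so the image is a direct summand of $N$ and is
projective too. Therefore $K$ is a direct summand of $M$, and
$0\to K\to M\to N$ stays exact after tensoring with $H$ or $H\ot H$. Thus the
coaction restricts to $K$.
\end{proof}

\subsection{Bialgebroids}

Let $H$ be a $k$-algebra with an anti-homomorphism $s:R\to H$ and a
homomorphism $t:R\to H$ whose images commute. Put
$a\cdot h\cdot b:=hs(a)t(b)$. Left multiplication by an element of $H$ is then
a bimodule map.

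\begin{defn}
A \emph{bialgebroid} structure on $H$ is a coring structure on this bimodule
such that, for $a\in R$ and $h,g\in H$,
\begin{enumerate}
\item[(B1)] $t(a)h_1\ot h_2=h_1\ot s(a)h_2$;
\item[(B2)] $\Delta(1)=1\ot1$ and $\Delta(hg)=h_1g_1\ot h_2g_2$;
\item[(B3)] $\va(1)=1$ and $\va(hg)=\va(s(\va h)g)=\va(t(\va h)g)$.
\end{enumerate}
\end{defn}

Axiom (B1) makes (B2) meaningful. As $s(a)=a\cdot1$ and $t(b)=1\cdot b$, we get
\begin{equation}\label{lin}
\Delta(s(a)t(b)h)=s(a)h_1\ot t(b)h_2,\qquad \va(s(a)h)=\va(t(a)h).
\end{equation}
This is the definition of \cite{hai}, a monoid in the category of
coalgebroids, written out. The four actions used there are
\[
\sigma(a)h=hs(a),\quad h\sigma(a)=s(a)h,\quad
\tau(a)h=t(a)h,\quad h\tau(a)=ht(a).
\]

\subsection{Tensor products of comodules}

Let $H$ be a bialgebroid.

\begin{lem}\label{tensor}
Each comodule is a bimodule, with $am:=m_0\,\va(t(a)m_1)$. The coactions
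\[
\delta(m\ot n)=m_0\ot n_0\ot m_1n_1,\qquad \delta(a)=1\ot t(a)
\]
on $M\ot N$ and on $R$ make the comodules, and also $\comod H$, a monoidal
category with a monoidal forgetful functor to $\RBimod$.
\end{lem}

\begin{proof}
Applying the counit to \eqref{lin} gives $h_1\cdot\va(t(a)h_2)=t(a)h$ and
$\va(t(a)h_1)\cdot h_2=s(a)h$. By coassociativity it follows that
\begin{equation}\label{left}
\delta(am)=m_0\ot t(a)m_1,\qquad am_0\ot m_1=m_0\ot s(a)m_1.
\end{equation}
The first equation gives $b(am)=(ba)m$. This left action is unital, and it
commutes with the right action and with colinear maps. By \eqref{left}, each
comodule $N$ carries a well-defined bimodule map
\begin{equation}\label{gammaN}
\gamma_N:H\ot N\to N\ot H,\qquad h\ot n\mapsto n_0\ot hn_1,
\end{equation}
natural in $N$. The proposed coaction on $M\ot N$ is
$(\id\ot\gamma_N)(\delta\ot\id)$, so it is well defined. It is coassociative
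by (B2). By (B3),
\[
m_0\ot n_0\,\va(t(a)m_1n_1)=m_0\ot\va(t(a)m_1)\,n=am\ot n.
\]
So it is counital (take $a=1$) and induces the usual left action. The
coaction on $R$ also induces the usual left action. The associativity and
unit isomorphisms of bimodules are colinear, by the associativity of $H$ and
\eqref{left}. Finally, $M\ot N$ is f.g.\ if $M$ and $N$ are.
\end{proof}

For a bimodule $M$, let $M^*=\Hom_R(M,R)$, with
$(a\vp b)(m)=a\vp(bm)$. For $\vp\in M^*$ and $\psi\in N^*$, define
$\vp*\psi\in(M\ot N)^*$ by
\[
(\vp*\psi)(m\ot n)=\psi(\vp(m)n).
\]
If $M$ and $N$ are comodules, the left linearity of $\gamma_N$ shows that
\begin{equation}\label{slice}
(\vp\ot\id\ot\id)\,\delta(m\ot n)=\gamma_N([\vp,m]\ot n).
\end{equation}
Applying $\psi\ot\id$, we obtain
\begin{equation}\label{prod}
[\vp,m]\,[\psi,n]=[\vp*\psi,m\ot n].
\end{equation}

\subsection{The two antipodes}

Let $H\ot_sH$ be the quotient of $H\ot_kH$ by the relations
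$hs(a)\ot g=h\ot s(a)g$, and define $H\ot_tH$ likewise with $t$ in place of
$s$. By \eqref{lin} we have the \emph{Galois maps}
\begin{align*}
\beta&:H\ot_sH\to H\ot H, & h\ot g&\mapsto hg_1\ot g_2,\\
\gamma&:H\ot_tH\to H\ot H, & h\ot g&\mapsto g_1\ot hg_2.
\end{align*}

\begin{defn}
If $\beta$ is bijective, $H$ is a \emph{Hopf algebroid}, with \emph{antipode}
$\nabla(g)=\beta^{-1}(1\ot g)$. If $\gamma$ is bijective, $H$ has the
\emph{opposite antipode} $\nabla^{\op}(g)=\gamma^{-1}(g\ot1)$.
\end{defn}

Writing $\nabla(g)=g^-\ot g^+$, we have $\beta^{-1}(h\ot g)=hg^-\ot g^+$. The
two antipode axioms of \cite{hai} are the equations $\beta\beta^{-1}=\id$ and
$\beta^{-1}\beta=\id$ evaluated at $1\ot g$. The axioms for $\nabla^{\op}$
arise from $\gamma$ in the same way.

In a monoidal category, $Y$ is a \emph{left dual} of $X$ if there are
morphisms $\ev:Y\ot X\to I$ and $\db:I\to X\ot Y$ satisfying the triangle
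identities. Then $X$ is called \emph{left rigid} and $Y$ \emph{right rigid}.
The category is left or right rigid if all its objects are, and \emph{rigid}
if it is both. Monoidal functors preserve dual pairs.

For a f.g.\ projective module $M$, we denote by $e_i\in M$, $e^i\in M^*$ dual
bases, so that $m=\sum e_ie^i(m)$ and $\vp=\sum\vp(e_i)e^i$. These equations
are the triangle identities in $\RBimod$. Thus a bimodule $M$ is left rigid
exactly when it is f.g.\ projective, and any left dual is then identified with
$M^*$, with $\ev(\vp\ot m)=\vp(m)$ and $\db(1)=\sum e_i\ot e^i$.
Symmetrically, right rigid means f.g.\ projective as a left module.

For a f.g.\ projective comodule $M$, define
\begin{equation}\label{betaM}
\beta_M:M^*\ot H\to H\ot M^*,\qquad
\vp\ot h\mapsto\sum h[\vp,e_i]\ot e^i.
\end{equation}
In $H\ot M^*\cong\Hom_R(M,H)$, the right side is the map
$m\mapsto h[\vp,m]$. Hence $\beta_M$ is well defined, because
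$[\vp a,m]=s(a)[\vp,m]$ by \eqref{left}, and it is natural in $M$ by
\eqref{nat}.

\begin{lem}\label{dual}
If a comodule $M$ has a left dual $M^*$ in the category of comodules, then
$\beta_M$ and $\gamma_{M^*}$ are inverse to each other.
\end{lem}

\begin{proof}
Both maps commute with left multiplication on the factor $H$, so it suffices
to test the composites on $1\ot\vp$ and $\vp\ot1$. The colinearity of $\ev$
reads
\[
\vp_1[\vp_0,m]=\vp_0(m_0)\cdot(\vp_1m_1)=t(\vp(m)),
\]
that is, $\beta_M\gamma_{M^*}(1\ot\vp)=1\ot\vp$. The colinearity of $\db$
reads
\[
\sum\delta(e_i\ot e^i)=\sum e_i\ot e^i\ot1.
\]
Apply $\vp$ to the first factor. By \eqref{slice} the result is
$\gamma_{M^*}\beta_M(\vp\ot1)=\vp\ot1$.
\end{proof}

\section{The duality theorem}

\subsection{Duality for corings}

Let $\cC$ be an (essentially) small category. For a contravariant functor $P$
and a covariant functor $Q$ from $\cC$ to $k$-modules, let $P\otC Q$ be the
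quotient of $\bigoplus_XPX\ot_kQX$ by the relations
\[
Pu(p)\ot q=p\ot Qu(q)\qquad(u:X\to Y,\ p\in PY,\ q\in QX).
\]
This is functorial in $P$ and $Q$. If $R$ acts on $P$ or on $Q$, it commutes
with tensor products over $R$, since these preserve direct sums and cokernels.

Let $F$ be a functor from $\cC$ to f.g.\ projective modules. Put
$F^*X=(FX)^*$ and
\[
L=\Coend(F):=F^*\otC F.
\]
Denote the class of $\vp\ot x$ by $[\vp,x]$, and let
$a\cdot[\vp,x]\cdot b=[a\vp,xb]$. Since $N\ot F^*X\cong\Hom_R(FX,N)$, we have,
naturally in the module $N$,
\begin{equation}\label{NL}
N\ot L\cong\Hom_R(F-,N)\otC F.
\end{equation}
With dual bases of $FX$, set
\begin{equation}\label{coring}
\begin{gathered}
\delta(x)=\sum e_i\ot[e^i,x],\\
\Delta[\vp,x]=\sum[\vp,e_i]\ot[e^i,x],\qquad \va[\vp,x]=\vp(x).
\end{gathered}
\end{equation}
Under \eqref{NL}, $\delta(x)$ is the class of $\id_{FX}\ot x$. So $\delta$ is
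independent of the bases and natural in $X$. Consequently
$\Delta[\vp,x]=[\vp,x_0]\ot x_1$ respects the relations of $L$, as does $\va$.
Coassociativity is visible in \eqref{coring}, and the counit axioms are the
dual basis equations. Thus $L$ is a coring and $F$ lifts to
\[
\bar F:\cC\to\comod L.
\]
The class of $f\ot x$ in \eqref{NL} is the matrix coefficient
$(f\ot\id)\delta(x)=[f,x]$. In particular our two uses of brackets agree.

For the next two lemmas, let $\cC$ be abelian and $F$ exact. If $Y\subset X$
is a subobject, we regard $FY$ as a subcomodule of $FX$.

\begin{lem}\label{crit}
Let $N$ be any module.
\begin{enumerate}
\item[(i)] Every element of $N\ot L$ is a single coefficient $[f,x]$, with
$f:FX\to N$ and $x\in FX$.
\item[(ii)] If $[f,x]=[g,x]$, there is a subobject $Y\subset X$ such that
$x\in FY$ and $f=g$ on $FY$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The coefficients span $N\ot L$ by \eqref{NL}. A sum $[f,x]+[f',x']$ is the
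coefficient $[(f,f'),(x,x')]$ of $X\oplus X'$.

(ii) We may assume $g=0$. Consider the category of pairs $(X,x)$ with
$x\in FX$, in which a morphism $(X,x)\to(X',x')$ is a morphism $u:X\to X'$
with $Fu(x)=x'$. It has finite limits, because $\cC$ has them and $F$
preserves them. The colimit
\[
V=\varinjlim_{(X,x)}\Hom_R(FX,N)
\]
over the opposite category is therefore filtered. Let $\langle f,x\rangle$ be
the image in $V$ of $f$, placed at $(X,x)$. It is $k$-linear in $f$, and
$\langle f\circ Fu,x\rangle=\langle f,Fu(x)\rangle$. It is $k$-linear in $x$
too: if $p,q:X\oplus X\to X$ are the projections and $\lambda\in k$, then
\[
\langle f,\lambda x+y\rangle=\langle f\circ F(\lambda p+q),(x,y)\rangle
=\lambda\langle f,x\rangle+\langle f,y\rangle.
\]
By \eqref{NL}, $[f,x]\mapsto\langle f,x\rangle$ is a well-defined $k$-linear
map $N\ot L\to V$. So $[f,x]=0$ implies $\langle f,x\rangle=0$. As the colimit
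is filtered, there is a morphism $u:(Z,z)\to(X,x)$ with $f\circ Fu=0$. Take
for $Y$ the image of $u$.
\end{proof}

\begin{lem}\label{cover}
Let $M$ be an $L$-comodule.
\begin{enumerate}
\item[(i)] Every $m\in M$ lies in the image of a colinear map $FX\to M$.
\item[(ii)] If $f:FX\to M$ is colinear and $X$ is noetherian, then
$\Ker f=FY$ for some $Y\subset X$. Hence the image of $f$ is a subcomodule
isomorphic to $F(X/Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $\delta(m)=[f,x]$ with $f:FX\to M$ linear. By \eqref{nat} and
\eqref{coax}, the two comodule axioms at $m$ read
\[
f(x)=m,\qquad [\delta f,x]=[(f\ot\id)\delta,x].
\]
Lemma \ref{crit}, with $N=M\ot L$, gives $Y\subset X$ such that $x\in FY$ and
$\delta f=(f\ot\id)\delta$ on $FY$. So the restriction of $f$ to $FY$ is
colinear, and its image contains $m$.

(ii) Choose $Y$ maximal with $FY\subset\Ker f$. If $f(x)=0$, then
$[f,x]=\delta(f(x))=0$, so $x\in FY'\subset\Ker f$ for some $Y'\subset X$.
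Since $F(Y+Y')=FY+FY'$, maximality gives $Y'\subset Y$. Thus $x\in FY$.
\end{proof}

The next theorem contains the duality for corings of Deligne and
Brugui\`eres, in the form quoted in \cite{hai}.

\begin{thm}\label{corings}
\textup{(i)} Let $\cC$ be a small abelian category with noetherian objects,
and $F$ an exact faithful functor from $\cC$ to modules, with f.g.\ projective
values. Then $L=\Coend(F)$ satisfies \textup{(S1)} and \textup{(S2)}, and
$\bar F:\cC\to\comod L$ is an equivalence.

\textup{(ii)} Let $H$ be a coring satisfying \textup{(S1)} and \textup{(S2)},
and $L$ the $\Coend$ of the forgetful functor on $\comod H$. Then
\[
\kappa:L\to H,\qquad[\vp,m]_L\mapsto[\vp,m]_H,
\]
is an isomorphism of corings.
\end{thm}

\begin{proof}
(i) Let $M$ be a comodule. By Lemma \ref{cover}, the images of the colinear
maps $FX\to M$ cover $M$, and they are subcomodules isomorphic to values of
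$\bar F$. They form a directed family, as $\cC$ has finite direct sums. This
proves (S2). If $M$ is f.g., it equals one of these images, so $\bar F$ is
essentially surjective.

Let $g:FX\to FX'$ be colinear. Its graph is the kernel of the colinear map
$(g,-\id):F(X\oplus X')\to FX'$, so it equals $FZ$ for some
$Z\subset X\oplus X'$. Let $p$ and $p'$ be the projections of $Z$ to $X$ and
$X'$. Then $Fp$ is bijective. As $F$ is exact and faithful, $p$ is invertible,
and $g=F(p'p^{-1})$. Hence $\bar F$ is full, and it is an equivalence.

For (S1) we use an argument of Auslander \cite{auslander}. Well-order the set
of colinear maps $f_i:FX_i\to M$. Let $M_{<i}$ and $M_{\le i}$ be the sums of
the images of the $f_j$ with $j<i$ and $j\le i$. The quotient $M/M_{<i}$ is a
comodule, being the cokernel of a colinear map. The image of $FX_i$ in it is
$M_{\le i}/M_{<i}$, which is projective by Lemma \ref{cover}(ii). So
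$M_{\le i}=M_{<i}\oplus P_i$ with $P_i$ projective, and $M=\bigoplus P_i$ by
transfinite induction.

(ii) By \eqref{nat} and \eqref{coax}, $\kappa$ is a well-defined map of
corings. Any $h\in H$ lies in a f.g.\ subcomodule $M$ of $(H,\Delta)$, and
$h=[\va|_M,h]_H$. Thus $\kappa$ is surjective.

By Lemmas \ref{ker} and \ref{crit}(i), an element of $\Ker\kappa$ has the form
$[\vp,m]_L$, with $m$ in a f.g.\ comodule $M$. By \eqref{coax}, the map
$c=[\vp,-]_H:M\to H$ is colinear and $\va c=\vp$. Its kernel $K$ is a f.g.\
subcomodule by Lemma \ref{ker}. Now $m\in K$ and $\vp|_K=0$, so
$[\vp,m]_L=[\vp|_K,m]_L=0$.
\end{proof}

\subsection{Duality for bialgebroids and Hopf algebroids}

We begin with the reconstruction theorem \cite[Thm.~2.2.4]{hai}, in which
$\cC$ need not be abelian.

\begin{thm}\label{recon}
Let $\cC$ be a small monoidal category and $F:\cC\to\RBimod$ a monoidal
functor with left rigid values. Then $L=\Coend(F)$ is a bialgebroid and
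$\bar F$ is monoidal. If $\cC$ is left rigid, $L$ has an antipode. If $\cC$ is
right rigid, $L$ has an opposite antipode.
\end{thm}

\begin{proof}
Identify $F(X\ot Y)$ with $FX\ot FY$ and $FI$ with $R$. Transport along an
isomorphism of $\cC$ does not change a coefficient, so the associativity and
unit constraints of $\cC$ may be ignored.

\emph{The algebra.} We take \eqref{prod} as the definition of the product:
\[
[\vp,x][\psi,y]:=[\vp*\psi,x\ot y],\qquad 1:=[\id_R,1].
\]
The relation attached to a morphism $u$ in either factor is respected, thanks
to the relation attached to $u\ot\id$ or $\id\ot u$. The product is
associative and unital because $*$ is. For $s(a):=a\cdot1$ and
$t(a):=1\cdot a$ the definition gives
\begin{equation}\label{st}
\begin{aligned}
{}[\vp,x]s(a)&=[a\vp,x], &\qquad [\vp,x]t(a)&=[\vp,xa],\\
s(a)[\vp,x]&=[\vp a,x], & t(a)[\vp,x]&=[\vp,ax].
\end{aligned}
\end{equation}
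The first line says $hs(a)=a\cdot h$ and $ht(a)=h\cdot a$. It follows that $s$
is an anti-homomorphism, $t$ is a homomorphism, and their images commute.

\emph{The axioms.} We have $\sum ae_i\ot e^i=\sum e_i\ot e^ia$, since both
sides represent $x\mapsto ax$ in $FX\ot F^*X\cong\End_R(FX)$. With \eqref{st}
this gives (B1). If $e_i,e^i$ and $d_j,d^j$ are dual bases of $FX$ and $FY$,
then $e_i\ot d_j$, $e^i*d^j$ are dual bases of $FX\ot FY$. Also $1,\id_R$ are
dual bases of $R$. Inserting these in \eqref{coring} gives (B2), and shows
that $F(X\ot Y)$ and $FI$ carry the coactions of Lemma \ref{tensor}. In (B3),
$\va(1)=1$, and for $h=[\vp,x]$, $g=[\psi,y]$ all three terms equal
$\psi(\vp(x)y)$. Finally,
\[
x_0\,\va(t(a)x_1)=\sum e_ie^i(ax)=ax,
\]
so the coaction induces the given left action on $FX$. Thus $L$ is a
bialgebroid and $\bar F$ is monoidal.

\emph{The antipodes.} Expand one factor $L$ as $F^*\otC F$. By \eqref{st} we
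get isomorphisms
\begin{align*}
L\ot_sL&\cong(F^*\ot L)\otC F, & h\ot[\vp,x]&\leftrightarrow(\vp\ot h)\ot x,\\
L\ot L&\cong(L\ot F^*)\otC F, & h\ot[\vp,x]&\leftrightarrow(h\ot\vp)\ot x,\\
L\ot_tL&\cong F^*\otC(L\ot F), & h\ot[\vp,x]&\leftrightarrow\vp\ot(h\ot x),\\
L\ot L&\cong F^*\otC(F\ot L), & [\vp,x]\ot h&\leftrightarrow\vp\ot(x\ot h).
\end{align*}
The Galois maps $\beta$ and $\gamma$ send $h\ot[\vp,x]$ to
$\sum h[\vp,e_i]\ot[e^i,x]$ and to $[\vp,x_0]\ot hx_1$. Comparing with
\eqref{betaM} and \eqref{gammaN}, we see that
\[
\beta=(\beta_{FX})_X\otC\id_F,\qquad \gamma=\id_{F^*}\otC(\gamma_{FY})_Y.
\]
If $Y$ is a left dual of $X$, then $\bar FY$ is a left dual of $\bar FX$, so
$\beta_{FX}$ and $\gamma_{FY}$ are bijective by Lemma \ref{dual}. When $\cC$
is left rigid, every $X$ occurs in such a pair, and $\beta$ is bijective. When
$\cC$ is right rigid, every $Y$ occurs, and $\gamma$ is bijective.
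\end{proof}

From now on $k$ is a field.

\begin{cor}[{\cite[Cor.~2.2.5]{hai}}]\label{bialg}
Let $\cC$ be a small locally finite abelian monoidal category and
$F:\cC\to\RBimod$ an exact faithful monoidal functor with left rigid values.
Then the bialgebroid $L=\Coend(F)$ is semi-transitive as a coring, and
$\bar F:\cC\to\comod L$ is a monoidal equivalence.

Conversely, let $H$ be a bialgebroid which is semi-transitive as a coring.
Then the forgetful functor $\comod H\to\RBimod$ has left rigid values, and its
$\Coend$ is isomorphic to $H$ as a bialgebroid.
\end{cor}

\begin{proof}
Theorem \ref{corings}(i) gives (S1), (S2) and the equivalence, hence also
(S3). By Theorem \ref{recon} the equivalence $\bar F$ is a monoidal functor,
and so it is a monoidal equivalence.

For the converse, the values are left rigid by (S1). The coring isomorphism
$\kappa$ of Theorem \ref{corings}(ii) is multiplicative by \eqref{prod}. It
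preserves $1=[\id_R,1]$ and the actions of $R$, hence also $s$ and $t$.
\end{proof}

\begin{defn}
A Hopf algebroid with an opposite antipode is \emph{semi-transitive} if it is
semi-transitive as a coring and if, for the bimodule underlying any comodule,
left and right rigidity are equivalent.
\end{defn}

\begin{thm}[{\cite[Thm.~2.2.6]{hai}}]\label{main}
Let $\cC$ be a small locally finite abelian rigid monoidal category over $k$,
and $F:\cC\to\RBimod$ an exact faithful monoidal functor. Then $H=\Coend(F)$
is a semi-transitive Hopf algebroid with an opposite antipode, and
$\bar F:\cC\to\comod H$ is a monoidal equivalence.

Conversely, every semi-transitive Hopf algebroid $H$ is isomorphic to the
$\Coend$ of the forgetful functor $\comod H\to\RBimod$.
\end{thm}

\begin{proof}
Since $F$ is monoidal, each bimodule $FX$ is left and right rigid. Theorem
\ref{recon} and Corollary \ref{bialg} then give the whole first assertion,
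except the condition on rigidity. Let $M$ be a comodule which is rigid on one
side as a bimodule. Then $M$ is finitely generated as a left or as a right
module. By (S2) and the equivalence, $M$ is a directed union of subcomodules
isomorphic to values of $\bar F$. These are sub-bimodules by Lemma
\ref{tensor}, so one of them equals $M$. Hence $M$ is rigid on both sides.

For the converse, the isomorphism of bialgebroids in Corollary \ref{bialg}
commutes with the Galois maps, and therefore with both antipodes.
\end{proof}

\begin{rem}
Local finiteness was used only to obtain (S3) and to know that the objects of
$\cC$ are noetherian. With (S3) left out, Corollary \ref{bialg} and Theorem
\ref{main} therefore hold over any commutative ring $k$, for abelian
categories with noetherian objects.
\end{rem}

\end{document}
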